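\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Banach spaces and their Lipschitz extension targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
Chang, Naor and Ren asked whether a Banach space $X$ is determined, up to bi-Lipschitz equivalence, by the class $T(X)$ of metric spaces into which Lipschitz maps on subsets of $X$ can be extended. We prove that $T(Y)\subset T(X)$ forces $X$ to be crudely finitely representable in $\ell_p(Y)$ for every $p$. It follows that $T(X)$ determines type and cotype, and that $\ell_2$ is determined by $T(\ell_2)$ among separable spaces. In general the answer is negative: two uniformly convex spaces may have the same targets while one does not even embed bi-Lipschitzly into the other.
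\end{abstract}
\maketitle

\section{Introduction}

Given metric spaces $M$ and $Z$, let $\ee(M;Z)\in[1,\infty]$ be the infimum of those $K\geq1$ such that every Lipschitz map $f$ from a nonempty subset of $M$ to $Z$ has an extension $F:M\to Z$ with $\Lip(F)\leq K\Lip(f)$. The class of \emph{extension targets} of $M$ is
\[
T(M):=\{Z \text{ metric space}\;:\;\ee(M;Z)<\infty\}.
\]
Kirszbraun's theorem gives $\ell_2\in T(\ell_2)$. More generally, $\ell_2\in T(L_p)$ holds for $2\leq p<\infty$ by \cite{Ball,NPSS}, and fails for $1\leq p<2$ by \cite{JL}. Recently Naor \cite{Naor} proved that $L_1\in T(L_p)$ for $2\leq p<\infty$. Here $L_p=L_p[0,1]$, and all Banach spaces are real and nonzero.

If $M$ embeds into $M'$ with bi-Lipschitz distortion $D$, then directly from the definition
\begin{equation}\label{eq:mono}
\ee(M;Z)\leq D\,\ee(M';Z)\quad\text{for every }Z,\qquad\text{and so}\qquad T(M')\subset T(M).
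\end{equation}
Chang, Naor and Ren \cite{CNR} asked whether, for Banach spaces $X$ and $Y$, the equality $T(X)=T(Y)$ implies that $X$ and $Y$ are bi-Lipschitz equivalent. The question is recorded as open in \cite[Section~1]{Naor}. Our aim is to answer it, and to show that $T(X)$ does retain a good deal of the linear structure of $X$. The main result is a partial converse to \eqref{eq:mono}.

\begin{thm}\label{thm:main}
Let $X,Y$ be Banach spaces and $\ep>0$. There is a complete metric space $Z$ with $\ee(Y;Z)\leq1+\ep$ and with the following property. If $\ee(X;Z)<K<\infty$, then for every finite dimensional subspace $E\subset X$ there are finitely many linear operators $S_1,\dots,S_N:E\to Y$ such that
\begin{equation}\label{eq:main}
\|v\|_X\leq\frac1N\sum_{i=1}^N\|S_iv\|_Y\leq\max_{1\leq i\leq N}\|S_iv\|_Y\leq K\|v\|_X\qquad\text{for all }v\in E.
\end{equation}
In particular, if $T(Y)\subset T(X)$, then for every $p\in[1,\infty)$ the finite dimensional subspaces of $X$ embed linearly into $\ell_p(Y)$ with uniformly bounded distortion.
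\end{thm}

The answer to the question is then as follows.

\begin{thm}\label{thm:answer}
\leavevmode
\begin{itemize}
\item[(i)] A separable Banach space $X$ satisfies $T(X)=T(\ell_2)$ if and only if it is isomorphic to $\ell_2$.
\item[(ii)] For every $p\in[1,\infty)\setminus\{2\}$ there is a separable Banach space $X$ with $T(X)=T(L_p)$ which is not bi-Lipschitz equivalent to $L_p$.
\item[(iii)] There are separable uniformly convex Banach spaces $X,Y$ with $T(X)=T(Y)$ such that $X$ has no bi-Lipschitz embedding into $Y$.
\end{itemize}
\end{thm}

A few remarks are in order.
\begin{itemize}
\item[a)] The constant in Theorem~\ref{thm:main} is sharp. For separable $X$ it shows that the supremum of $\ee(X;Z)/\ee(L_p;Z)$ over $Z\in T(L_p)$ is exactly the least distortion of a linear embedding of $X$ into $L_p$; see Theorem~\ref{thm:Lp}.

\item[b)] For $2<p<\infty$ we obtain a target for which Kirszbraun's theorem holds up to a factor $1+\ep$, but into which Lipschitz maps from subsets of $L_p$ cannot be extended with bounded loss. Since $L_p$ has Markov type $2$ \cite{NPSS}, no criterion that uses only the Markov type of the source, such as that of \cite{Ball}, can account for all of $T(\ell_2)$. We are not aware of an earlier target separating $T(\ell_2)$ from $T(L_p)$ in this range.

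\item[c)] A bare negative answer can be assembled from known results, because by \eqref{eq:mono} spaces that embed into each other have the same targets. For instance $T(c_0)=T(C[0,1])$ by \cite{Aharoni}, although these spaces are not bi-Lipschitz equivalent by \cite{GKL}. Part (ii) is of this kind. Part (iii) shows that the answer stays negative when bi-Lipschitz equivalence is relaxed to mutual embeddability.

\item[d)] The space $Z$ is built by transfinitely attaching a solution of every extension problem, as in Quillen's small object argument. The point is to control the points that arise as limits of infinitely many attachments. We do so by giving each attached copy of $Y$ a metric which is $1+\ep$ times larger than necessary. Conceding $\ep$ in a global Lipschitz constant in exchange for infinitesimal control is a device used for real valued extensions in \cite{DGP}. The final averaging of derivatives is the one used by Giladi, Naor and Schechtman \cite{GNS} for Bourgain's discretization theorem, and the statement itself is in the spirit of Ribe's theorem \cite{Ribe76}. The spaces in (iii) are modelled on Ribe's example \cite{Ribe84}. The decomposition into dyadic layers in Lemma~\ref{lem:glue} is standard, see \cite{JLS,Naor}, but our targets have no convexity and so the layers are joined in a different way.

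\item[e)] Targets are not required to be separable, and the space $Z$ that we construct is not separable. (In \cite{Naor} separability is assumed for convenience.) Parts (ii) and (iii) of Theorem~\ref{thm:answer} remain valid if only separable targets are allowed, but we do not know this for part (i). We also leave open whether $\ell_p(Y)$ can be replaced by $Y$ in Theorem~\ref{thm:main} and whether $T(\ell_p)=T(L_p)$, and we do not address the problem, also raised in \cite{CNR}, of describing $T(\ell_2)$ intrinsically.
\end{itemize}

\section{Proof of the main theorem}

We need two lemmas. The first is elementary.

\begin{lem}\label{lem:complete}
If $Y$ is a Banach space, then every $Z\in T(Y)$ is complete.
\end{lem}
\begin{proof}
A Cauchy sequence in $Z$ has a subsequence $(z_n)$ with $d(z_n,z_m)\leq2^{-n}$ for $m>n$. For a unit vector $y\in Y$, the map $2^{-n}y\mapsto z_n$ is $2$-Lipschitz. The value at $0$ of a Lipschitz extension is the limit of $(z_n)$.
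\end{proof}

The second collects known facts about metric differentials. We write $\len$ for the length of a curve, and equip finite dimensional normed spaces with Lebesgue measure.

\begin{lem}\label{lem:md}
Let $E$ be a finite dimensional normed space, $Z$ a metric space and $F:E\to Z$ an $L$-Lipschitz map. For a.e.\ $x\in E$ there is a seminorm $\md_x\leq L\|\cdot\|$ on $E$ such that
\begin{equation}\label{eq:md}
d(F(y),F(y'))=\md_x(y-y')+o(\|y-x\|+\|y'-x\|)\qquad\text{as }y,y'\to x.
\end{equation}
Moreover, given $v\in E$, for a.e.\ $x$ the curve $\gamma(t):=F(x+tv)$ satisfies
\begin{align}
\len(\gamma|_{[a,b]})&=\int_a^b\md_{x+tv}(v)\,dt&&\text{for all }a<b,\label{eq:len1}\\
\len(\gamma|_{[a,b]})&=(\md_x(v)+o(1))(b-a)&&\text{as }a\uparrow0,\ b\downarrow0.\label{eq:len2}
\end{align}
\end{lem}
\begin{proof}
Formula \eqref{eq:md} is Kirchheim's theorem \cite{Kirchheim}. The length of a Lipschitz curve is the integral of its metric speed \cite[Chapter~4]{AT}, and by \eqref{eq:md} the speed of $\gamma$ at $t$ is $\md_{x+tv}(v)$ whenever the latter is defined. So \eqref{eq:len1} and \eqref{eq:len2} follow from Fubini's theorem and from Lebesgue's differentiation theorem on the lines parallel to $v$.
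\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta:=1/(1+\ep)<1$ and let $A$ be a maximal $1$-separated subset of $X$. Let $\kappa$ be the least cardinal larger than the cardinality of $Y$. It is a regular cardinal.

We define by recursion an increasing family of sets $(P_\alpha)_{\alpha\leq\kappa}$, each with a pseudometric $d_\alpha$. We start from $P_0:=A$ and take unions at limit ordinals. Given $(P_\alpha,d_\alpha)$, consider all triples $i=(\alpha,W_i,f_i)$ such that
\begin{equation}\label{eq:attach}
\emptyset\neq W_i\subset Y\qquad\text{and}\qquad f_i:W_i\to(P_\alpha,d_\alpha)\ \text{ is $\theta$-Lipschitz}.
\end{equation}
For each of them take a new disjoint copy $\iota_i(Y)$ of $Y$, called a \emph{cell of level $\alpha$}. The set $P_{\alpha+1}$ is the disjoint union of $P_\alpha$ and of all these cells. Thus $P_\beta$ consists of $A$ and of the cells of level less than $\beta$.

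To define the pseudometrics, call \emph{chain} a finite sequence of points in which each pair of consecutive points is a move of one of three kinds:
\begin{itemize}
\item[-] a move between $a,a'\in A$, of cost $\|a-a'\|_X$;
\item[-] a move between points $\iota_i(y),\iota_i(y')$ of the same cell, of cost $\|y-y'\|_Y$;
\item[-] a move between $\iota_i(w)$ and $f_i(w)$ with $w\in W_i$, in either direction, of cost $0$.
\end{itemize}
The cost of a chain is the sum of the costs of its moves, and $d_\alpha(p,q)$ is the infimum of the costs of the chains from $p$ to $q$ contained in $P_\alpha$. This is finite, since every cell is linked to $A$ or to a cell of lower level.

Let $d:=d_\kappa$, and let $Z$ be the metric space obtained from $(P_\kappa,d)$ by identifying points at distance zero. For $\beta<\kappa$ let $C_\beta$ be the closure in $Z$ of the image of $P_\beta$, and set
\[
h_\beta(z):=\dist(z,C_\beta),\qquad\rho(z):=\min\{\beta:z\in C_\beta\}\qquad\text{for }z\in Z.
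\]
We verify the properties of $Z$ in six steps.

\medskip
\noindent\textbf{Step 1.} The \emph{$\beta$-reduced cost} of a chain is computed like its cost, except that moves inside cells of level at least $\beta$ are counted with a factor $\theta$. We show that
\begin{equation}\label{eq:step1}
\text{every chain in $P_\kappa$ joining $p,q\in P_\beta$ has $\beta$-reduced cost at least $d_\beta(p,q)$.}
\end{equation}
This is clear for chains contained in $P_\beta$. For the others we use transfinite induction on the highest level $\alpha\geq\beta$ of a cell visited by the chain. Consider a maximal run of consecutive points of the chain in a cell $\iota_i(Y)$ of level $\alpha$. The endpoints of the chain lie in $P_\alpha$ and no higher cell is visited. Hence the run is entered by a move from $f_i(w)$ to $\iota_i(w)$ and left by a move from $\iota_i(w')$ to $f_i(w')$, for some $w,w'\in W_i$. By \eqref{eq:attach} its reduced cost is at least
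\[
\theta\|w-w'\|_Y\geq d_\alpha(f_i(w),f_i(w')).
\]
Reduced cost never exceeds cost, so we can replace each such run by a chain in $P_\alpha$ while increasing the total reduced cost by an arbitrarily small amount. The new chain visits only cells of level less than $\alpha$, and \eqref{eq:step1} follows from the inductive hypothesis.

In particular $d=d_\beta$ on $P_\beta$ for every $\beta$. Taking $\beta=0$, we see that $A$ sits isometrically in $Z$. Being $1$-separated, it is closed, so $C_0=A$.

\medskip
\noindent\textbf{Step 2.} We show that
\begin{equation}\label{eq:step2}
\ee(Y;Z)\leq1+\ep.
\end{equation}
Let $\emptyset\neq B\subset Y$ and let $f:B\to Z$ be $L$-Lipschitz, $L>0$. Lift $f$ to a map $\tilde f:B\to P_\kappa$. Since $\kappa$ is regular and larger than the cardinality of $B$, the image of $\tilde f$ lies in $P_\alpha$ for some $\alpha<\kappa$. By Step~1, the map $w\mapsto\tilde f(\theta w/L)$ is $\theta$-Lipschitz from $(L/\theta)B$ to $(P_\alpha,d_\alpha)$, so it is one of the maps $f_i$ in \eqref{eq:attach}. Now $\iota_i$ is $1$-Lipschitz and $d(\iota_i(w),f_i(w))=0$ for $w\in W_i$. Therefore $y\mapsto\iota_i(Ly/\theta)$ induces an $(L/\theta)$-Lipschitz extension of $f$. This proves \eqref{eq:step2}, and $Z$ is complete by Lemma~\ref{lem:complete}.

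\medskip
\noindent\textbf{Step 3.} Let $\gamma:[a,b]\to Z$ be a Lipschitz curve with $\gamma(t)\notin C_\beta$ for all $t\in(a,b)$. We show that
\begin{equation}\label{eq:step3}
d(\gamma(a),\gamma(b))\leq\theta\len(\gamma)+2h_\beta(\gamma(a))+2h_\beta(\gamma(b)).
\end{equation}
By continuity it is enough to treat compact subintervals of $(a,b)$, so we may assume that $h_\beta\circ\gamma\geq\eta>0$ on $[a,b]$. Choose $a=t_0<\dots<t_m=b$ with $d(\gamma(t_{k-1}),\gamma(t_k))<\eta$, and representatives $z_k\in P_\kappa$ of $\gamma(t_k)$. A chain from $z_{k-1}$ to $z_k$ of cost less than $\eta$ cannot meet $P_\beta$, so its $\beta$-reduced cost is $\theta$ times its cost. Given $p,q\in P_\beta$, we concatenate almost optimal chains through $p,z_0,\dots,z_m,q$ and obtain from \eqref{eq:step1} that
\[
d(p,q)\leq d(p,z_0)+\theta\sum_{k=1}^md(z_{k-1},z_k)+d(z_m,q).
\]
Hence $d(z_0,z_m)\leq\theta\len(\gamma)+2d(p,z_0)+2d(z_m,q)$. Taking the infimum over $p$ and $q$ gives \eqref{eq:step3}.

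\medskip
\noindent\textbf{Step 4.} We show that
\begin{equation}\label{eq:step4}
\text{every $z\in C_{\alpha+1}\setminus C_\alpha$ has a neighbourhood in $C_{\alpha+1}$ which is isometric to a subset of $Y$.}
\end{equation}
Let $r:=h_\alpha(z)/4>0$, and let $p,q\in P_{\alpha+1}$ be at distance less than $r$ from $z$. By Step~1 we have $d_{\alpha+1}(p,q)=d(p,q)<2r$, while the distance from $p$ to $P_\alpha$ exceeds $3r$. So a chain in $P_{\alpha+1}$ from $p$ to $q$ of cost less than $2r$ avoids $P_\alpha$, and therefore stays in a single cell of level $\alpha$. It follows that all the points of $P_{\alpha+1}$ at distance less than $r$ from $z$ lie in one cell, and that on them $d$ is the distance of $Y$. Their image is dense in $C_{\alpha+1}\cap B_r(z)$, where $B_r(z)$ is the open ball. Since $Y$ is complete, \eqref{eq:step4} follows.

\medskip
\noindent\textbf{Step 5.} Let $E$ be a finite dimensional normed space and $F:E\to Z$ a Lipschitz map. We show that, for a.e.\ $x\in E$,
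\begin{equation}\label{eq:step5}
\text{$\md_x$ is a uniform limit, on the unit ball of $E$, of seminorms $v\mapsto\|Sv\|_Y$ with $S:E\to Y$ linear.}
\end{equation}
The sets $D_\beta:=F^{-1}(C_\beta)$ are closed and increase with $\beta$. We first note that the set of ordinals $\Lambda:=\{\rho(F(x)):x\in E\}$ is countable. Indeed, let $\beta\in\Lambda$ be non-maximal and let $\beta^+$ be the next element of $\Lambda$. From a fixed countable base of $E$ choose an open set $O_\beta$ which meets $D_{\beta^+}$ and misses $D_\beta$. If $\beta<\beta'$ are two such ordinals, then $O_\beta$ meets $D_{\beta'}$ and $O_{\beta'}$ does not. So $\beta\mapsto O_\beta$ is injective.

Fix a basis of $E$. By Lemma~\ref{lem:md} and the countability of $\Lambda$, a.e.\ point $x$ satisfies \eqref{eq:md}, satisfies \eqref{eq:len2} for each basis vector $v$, and is a Lebesgue density point of $D_\lambda$, where $\lambda:=\rho(F(x))$. Fix such a point. The density property gives
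\begin{equation}\label{eq:dens}
\dist(x+u,D_\lambda)=o(\|u\|),\qquad\text{and hence}\qquad h_\lambda(F(x+u))=o(\|u\|),\qquad\text{as }u\to0.
\end{equation}
We distinguish three cases.

\emph{The case $\lambda=0$.} Here $F(x)\in A$. Since $A$ is $1$-separated, $d(F(x+u),F(x))=h_0(F(x+u))$ for small $u$. So $\md_x=0$ by \eqref{eq:dens}.

\emph{The case where $\lambda$ is a limit ordinal.} We prove again that $\md_x=0$. Let $v$ be a basis vector, and put $\gamma(t):=F(x+tv)$ and $m:=\md_x(v)$. Fix $\delta>0$. By \eqref{eq:md}, \eqref{eq:len2} and \eqref{eq:dens} there is $r>0$ such that $h_\lambda(\gamma(\pm r))<\delta r$ and
\[
d(\gamma(a),\gamma(b))\geq(m-\delta)(b-a),\qquad\len(\gamma|_{[a,b]})\leq(m+\delta)(b-a)\qquad\text{for }-r\leq a<0<b\leq r.
\]
Since $P_\lambda=\bigcup_{\beta<\lambda}P_\beta$, we have $h_\lambda=\inf_{\beta<\lambda}h_\beta$. So there is $\beta<\lambda$ with $h_\beta(\gamma(\pm r))<\delta r$. By the definition of $\lambda$ we have $\gamma(0)\notin C_\beta$. Let $(a,b)$ be the connected component containing $0$ of the open set $\{t\in(-r,r):\gamma(t)\notin C_\beta\}$. Either $b<r$ and $h_\beta(\gamma(b))=0$, or $b=r$ and $h_\beta(\gamma(b))<\delta r\leq\delta(b-a)$. The same alternative holds at $a$. Thus \eqref{eq:step3}, divided by $b-a$, gives
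\[
m-\delta\leq\theta(m+\delta)+4\delta.
\]
As $\delta$ is arbitrary and $\theta<1$, we get $m=0$. A seminorm which vanishes on a basis is zero.

\emph{The case $\lambda=\alpha+1$.} By Step~4 there is an isometric embedding $J$ into $Y$ of a neighbourhood of $F(x)$ in $C_\lambda$, and we may assume that $J(F(x))=0$. For $v\in E$ and $k\geq1$, use \eqref{eq:dens} to choose $x_k(v)\in D_\lambda$ with $\|x_k(v)-x-v/k\|=o(1/k)$. The vectors $kJ(F(x_k(v)))$ are defined for large $k$ and form a bounded sequence. They determine an element $\Phi(v)$ of the ultrapower $Y_{\mathcal U}$, where $\mathcal U$ is a fixed free ultrafilter on $\mathbb N$. By \eqref{eq:md},
\[
\|\Phi(v)-\Phi(v')\|=\lim_{k\to\infty}k\,d\big(F(x_k(v)),F(x_k(v'))\big)=\md_x(v-v').
\]
So the normed space $(E/\ker\md_x,\md_x)$ is isometric to a subset of $Y_{\mathcal U}$. By a theorem of Godefroy and Kalton \cite{GK}, a separable Banach space which is isometric to a subset of a Banach space is also linearly isometric to a subspace of it. Finally, every finite dimensional subspace of $Y_{\mathcal U}$ embeds linearly into $Y$ with distortion arbitrarily close to $1$. This proves \eqref{eq:step5}.

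\medskip
\noindent\textbf{Step 6.} We prove \eqref{eq:main}. Choose $L$ with $\ee(X;Z)<L<K$, and let $F:X\to Z$ be an $L$-Lipschitz extension of the isometric inclusion $A\to Z$. Every point of $X$ is within distance $1$ of $A$, so with $c:=2+2L$ we have
\begin{equation}\label{eq:coarse}
d(F(x),F(x'))\geq\|x-x'\|_X-c\qquad\text{for all }x,x'\in X.
\end{equation}
Let $E\subset X$ have dimension $n$, let $B_R$ be its ball of radius $R$ about the origin, and let $\md_x$ be the metric differential of $F|_E$. For a unit vector $v\in E$ and $t>c$, formulas \eqref{eq:coarse} and \eqref{eq:len1} give $t-c\leq\int_0^t\md_{x+sv}(v)\,ds$ for a.e.\ $x\in E$. Integrating over $x\in B_R$ we obtain
\[
\sigma(v):=\frac1{|B_{R+t}|}\int_{B_{R+t}}\md_x(v)\,dx\geq\Big(1-\frac ct\Big)\Big(\frac R{R+t}\Big)^n.
\]
Fix $\delta\in(0,1/2)$ with $L+\delta\leq(1-2\delta)K$. Take $t$, and then $R$, so large that the right hand side is at least $1-\delta$.

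By Step~5 and the bound $\md_x\leq L\|\cdot\|_X$, the average $\sigma$ lies in the closed convex hull, in $C(B_1)$, of the seminorms $\|S\cdot\|_Y$ with $\|S\|\leq L+\delta$. Approximate $\sigma$ within $\delta$ by a convex combination with rational weights. Allowing repetitions, we get operators $S_1,\dots,S_N$ of norm at most $L+\delta$ such that $\frac1N\sum_i\|S_iv\|_Y\geq1-2\delta$ for all unit vectors $v\in E$. Dividing them by $1-2\delta$ gives \eqref{eq:main}.

For the last assertion, if $T(Y)\subset T(X)$ then $\ee(X;Z)<\infty$ by Step~2. By \eqref{eq:main}, the map $v\mapsto N^{-1/p}(S_iv)_{i\leq N}$ then embeds $E$ into $\ell_p(Y)$ with distortion at most $K$, and $K$ does not depend on $E$.
\end{proof}

\section{Application to Hilbert and $L_p$ spaces}

For a Banach space $X$, let $c_p(X)\in[1,\infty]$ be the infimum of the distortions of the linear embeddings of $X$ into $L_p$.

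\begin{thm}\label{thm:Lp}
Let $X,Y$ be Banach spaces.
\begin{itemize}
\item[(i)] If $T(Y)\subset T(X)$, then $X$ has every Rademacher type and every Rademacher cotype that $Y$ has. In particular the classes $T(L_p)$, $1\leq p<\infty$, are pairwise distinct.
\item[(ii)] If $X$ is separable and $1\leq p<\infty$, then $T(L_p)\subset T(X)$ if and only if $X$ is isomorphic to a subspace of $L_p$. Moreover
\begin{equation}\label{eq:formula}
c_p(X)=\sup_{Z\in T(L_p)}\frac{\ee(X;Z)}{\ee(L_p;Z)}.
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
By Kahane's inequality $\ell_2(Y)$ has the same types and cotypes as $Y$. These properties involve only finitely many vectors at a time, so (i) follows from Theorem~\ref{thm:main}.

In (ii), the ``if'' part and the inequality $\geq$ in \eqref{eq:formula} are instances of \eqref{eq:mono}. For the converse, let $Z$ be given by Theorem~\ref{thm:main} with $Y=L_p$. Since $\ell_p^N(L_p)$ is isometric to $L_p$, for every finite $K>\ee(X;Z)$ all the finite dimensional subspaces of $X$ embed linearly into $L_p$ with distortion at most $K$. Hence $X$ embeds with distortion at most $K$ into an ultrapower of $L_p$, which is a space $L_p(\mu)$. A separable subspace of $L_p(\mu)$ is isometric to a subspace of $L_p$ (see \cite{BL} for these standard facts). Therefore
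\[
c_p(X)\leq\ee(X;Z)\leq(1+\ep)\frac{\ee(X;Z)}{\ee(L_p;Z)}.
\]
The first inequality gives the ``only if'' part, and letting $\ep\to0$ gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:answer}, parts (i) and (ii)]
If $X$ is isomorphic to $\ell_2$, then $T(X)=T(\ell_2)$ by \eqref{eq:mono}. Conversely, let $X$ be separable with $T(X)=T(\ell_2)$. By Theorem~\ref{thm:Lp} it is isomorphic to $\ell_2$ or to some $\ell_2^n$. In the second case $T(\ell_2^n)\subset T(\ell_2)$. Theorem~\ref{thm:main} then gives $K<\infty$ and, for every $m$, operators $S_i:\ell_2^m\to\ell_2^n$ satisfying \eqref{eq:main}. Each $S_i$ has Hilbert--Schmidt norm at most $\sqrt nK$, so
\[
m\leq\sum_{j=1}^m\frac1N\sum_{i=1}^N\|S_ie_j\|^2\leq nK^2.
\]
This fails for large $m$, which proves (i).

For $p\neq2$, the space $L_p$ has a subspace $W$ without the approximation property, by results of Davie, Figiel and Szankowski \cite[Sections~I.2.d and II.1.g]{LT}. The spaces $X:=L_p\oplus_pW$ and $L_p$ embed into each other, so $T(X)=T(L_p)$. They are not bi-Lipschitz equivalent, because the bounded approximation property is preserved by bi-Lipschitz equivalences of Banach spaces \cite{GK}. This proves (ii).
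\end{proof}

\section{Equal targets without an embedding}

The next lemma shows that the inclusion in \eqref{eq:mono} can hold without a bi-Lipschitz embedding.

\begin{lem}\label{lem:glue}
Let $Y$ be a Banach space containing an isomorphic copy of $Y\oplus Y\oplus\R$, let $M$ be a metric space and let $D\geq1$. Assume that for every $r>0$ there is a $1$-Lipschitz map $\varphi:M\to Y$ such that
\[
\|\varphi(x)-\varphi(y)\|\geq d(x,y)/D\qquad\text{whenever }d(x,y)\geq r.
\]
Then $T(Y)\subset T(M)$.
\end{lem}
\begin{proof}
Let $Z\in T(Y)$ and $V:=Y\oplus_1Y\oplus_1\R$. Fix a finite $K$ larger than $\ee(Y;Z)$ and $\ee(V;Z)$. Let $\emptyset\neq A\subset M$ and let $f:A\to Z$ be Lipschitz. The hypothesis is invariant under rescaling the metric of $M$, so we may assume that $f$ is $1$-Lipschitz. By Lemma~\ref{lem:complete} we may also assume that $A$ is closed. Put
\[
h:=\dist(\cdot,A),\qquad r_j:=2^j,\qquad U_j:=\{r_j\leq h<r_{j+1}\}\qquad(j\in\mathbb Z),
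\]
and let $\varphi_j$ be the map given by the hypothesis for $r=r_j$.

Let $A_j$ be a maximal $r_j$-separated subset of $A$. The map $\varphi_j(a)\mapsto f(a)$ is $D$-Lipschitz on $\varphi_j(A_j)$, so it has an $L$-Lipschitz extension $g_j:Y\to Z$, where $L:=KD$. Then $F_j:=g_j\circ\varphi_j$ is $L$-Lipschitz on $M$ and equals $f$ on $A_j$. Every point of $A$ is within $r_j$ of $A_j$, whence
\begin{equation}\label{eq:near}
d(F_j(x),f(a))\leq L\,d(x,a)+2Lr_j\qquad\text{for all }x\in M,\ a\in A.
\end{equation}
In particular $d(F_j(x),F_{j+1}(x))\leq2Lh(x)+6Lr_j\leq10Lr_j$ for $x\in U_j$.

We now join $F_j$ to $F_{j+1}$ across each nonempty $U_j$, using the extension property once more. Let $\Psi_j(x,s):=(\varphi_j(x),\varphi_{j+1}(x),s)\in V$, and for $x\in U_j$ set
\[
G_j(\Psi_j(x,r_j)):=g_j(\varphi_j(x)),\qquad G_j(\Psi_j(x,r_{j+1})):=g_{j+1}(\varphi_{j+1}(x)).
\]
This map is well defined and $L$-Lipschitz on each of the two slices. For $x,y\in U_j$ we also have
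\[
d(F_j(x),F_{j+1}(y))\leq L\|\varphi_j(x)-\varphi_j(y)\|+10Lr_j\leq10L\|\Psi_j(x,r_j)-\Psi_j(y,r_{j+1})\|.
\]
So $G_j$ extends to an $L'$-Lipschitz map on $V$, where $L':=10KL$. Define
\[
F:=f\ \text{ on }A,\qquad F(x):=G_j(\Psi_j(x,h(x)))\ \text{ for }x\in U_j.
\]
Then $F$ is $3L'$-Lipschitz on each $U_j$, and for $x\in U_j$
\begin{equation}\label{eq:ends}
d(F(x),F_j(x))\leq L'(h(x)-r_j),\qquad d(F(x),F_{j+1}(x))\leq L'(r_{j+1}-h(x)).
\end{equation}
If $x\in U_j$ and $y\in U_{j+1}$, comparing both values with $F_{j+1}$ gives
\[
d(F(x),F(y))\leq L'(h(y)-h(x))+L\,d(x,y)\leq2L'd(x,y).
\]
By \eqref{eq:near} and \eqref{eq:ends} we also have $d(F(x),f(a))\leq(L'+3L)\,d(x,a)\leq2L'd(x,a)$ for all $x\in M$ and $a\in A$. For the remaining pairs $x,y$ we may assume that $h(y)\geq2h(x)$. Then $h(x)\leq d(x,y)$, and so
\[
d(F(x),F(y))\leq2L'\inf_{a\in A}\big(d(x,a)+d(y,a)\big)\leq2L'\big(2h(x)+d(x,y)\big)\leq6L'd(x,y).
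\]
Hence $\ee(M;Z)\leq6L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:answer}, part (iii)]
For $j\geq0$ let $s_j:=1+\frac1{j+3}$ and $p_j:=2/s_j\in[3/2,2)$, and put
\[
Y:=\Big(\bigoplus_{j\geq0}\ell_{p_j}\Big)_{\ell_{3/2}},\qquad X:=Y\oplus_2\ell_2.
\]
The spaces $\ell_{p_j}$ have a common modulus of uniform convexity, so $X$ and $Y$ are uniformly convex by Day's theorem \cite{Day}. Splitting each $\ell_{p_j}$ into its even and odd coordinates shows that $Y$ is isomorphic to $Y\oplus Y$. In particular $Y$ contains a copy of $Y\oplus Y\oplus\R$.

Suppose that $X$, and hence $\ell_2$, embeds bi-Lipschitzly into $Y$. Since $Y$ is reflexive, Gateaux differentiation gives a linear embedding $S:\ell_2\to Y$ \cite[Chapter~7]{BL}. By Pitt's theorem every operator $\ell_2\to\ell_{p_j}$ is compact, so for each $j$ the $j$-th component of $Se_n$ tends to zero in norm. By a gliding hump argument, a subsequence of $(Se_n)$ is equivalent to the unit vector basis of $\ell_{3/2}$. This is impossible, because it is also equivalent to that of $\ell_2$.

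The inclusion $T(X)\subset T(Y)$ follows from \eqref{eq:mono}. For the reverse inclusion we use Lemma~\ref{lem:glue} and the Mazur maps
\[
\psi_j:\ell_2\to\ell_{p_j},\qquad\psi_j(x):=\big(\operatorname{sign}(x_n)|x_n|^{s_j}\big)_n.
\]
For real $a,b$ and $s\geq1$ one has
\[
2^{1-s}|a-b|^s\leq\big|\operatorname{sign}(a)|a|^s-\operatorname{sign}(b)|b|^s\big|\leq s|a-b|(|a|+|b|)^{s-1}.
\]
Together with H\"older's inequality for $\frac1{p_j}=\frac12+\frac{s_j-1}2$, this gives
\[
2^{1-s_j}\|x-y\|^{s_j}\leq\|\psi_j(x)-\psi_j(y)\|\leq s_j(\|x\|+\|y\|)^{s_j-1}\|x-y\|.
\]
Thus $\psi_j$ is $3$-Lipschitz on the ball of radius $2^{j+2}$, and $\|\psi_j(x)-\psi_j(y)\|\geq\|x-y\|/2$ whenever $\|x-y\|\geq1$.

Choose $2^{2-j}$-Lipschitz functions $\chi_j:[0,\infty)\to[0,1]$ as follows. For $j\geq1$, $\chi_j$ equals $1$ on $[2^{j-1},2^{j+1}]$ and vanishes outside $(2^{j-2},2^{j+2})$. The function $\chi_0$ equals $1$ on $[0,2]$ and vanishes on $[4,\infty)$. Define
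\[
\psi:\ell_2\to\R\oplus_1Y,\qquad\psi(x):=\Big(\|x\|,\big(\chi_j(\|x\|)\psi_j(x)\big)_{j\geq0}\Big).
\]
Since $\psi_j(0)=0$, the maps $\chi_j(\|\cdot\|)\psi_j$ are Lipschitz with a constant independent of $j$. At most five of them are nonzero at any point, so $\psi$ is Lipschitz.

Let $\|x-y\|\geq1$ and $\|y\|\leq\|x\|$. If $\|y\|\geq\|x\|/2$, then $\chi_j(\|x\|)=\chi_j(\|y\|)=1$ for some $j$. Otherwise $\|x\|-\|y\|\geq\|x-y\|/3$. In both cases $\|\psi(x)-\psi(y)\|\geq\|x-y\|/3$. Consequently $(u,x)\mapsto(u,\psi(x))$ is a Lipschitz map from $X$ to $Y\oplus_1\R\oplus_1Y$ which contracts distances larger than $2$ by a factor of at most $6$. Composing it with an embedding into $Y$, conjugating by dilations and normalizing, we obtain the maps required in Lemma~\ref{lem:glue} for $M=X$. Therefore $T(Y)\subset T(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aharoni} I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

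\bibitem{AT} L.~Ambrosio and P.~Tilli, \emph{Topics on analysis in metric spaces}, Oxford University Press, 2004.

\bibitem{Ball} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. 2 (1992), 137--172.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, American Mathematical Society, 2000.

\bibitem{CNR} A.~Chang, A.~Naor and K.~Ren, \emph{Random zero sets with local growth guarantees}, preprint, 2025.

\bibitem{Day} M.~M.~Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. 47 (1941), 504--507.

\bibitem{DGP} S.~Di~Marino, N.~Gigli and A.~Pratelli, \emph{Global Lipschitz extension preserving local constants}, arXiv preprint, 2020.

\bibitem{GNS} O.~Giladi, A.~Naor and G.~Schechtman, \emph{Bourgain's discretization theorem}, Ann. Fac. Sci. Toulouse Math. 21 (2012), 817--837.

\bibitem{GK} G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

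\bibitem{GKL} G.~Godefroy, N.~J.~Kalton and G.~Lancien, \emph{Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. 10 (2000), 798--820.

\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.

\bibitem{JLS} W.~B.~Johnson, J.~Lindenstrauss and G.~Schechtman, \emph{Extensions of Lipschitz maps into Banach spaces}, Israel J. Math. 54 (1986), 129--138.

\bibitem{Kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I and II}, Springer, 1977 and 1979.

\bibitem{Naor} A.~Naor, \emph{De-H\"oldering factorization}, arXiv:2609.07564, 2026.

\bibitem{NPSS} A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. 134 (2006), 165--197.

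\bibitem{Ribe76} M.~Ribe, \emph{On uniformly homeomorphic normed spaces}, Ark. Mat. 14 (1976), 237--244.

\bibitem{Ribe84} M.~Ribe, \emph{Existence of separable uniformly homeomorphic nonisomorphic Banach spaces}, Israel J. Math. 48 (1984), 139--147.

\end{thebibliography}

\end{document}
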